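\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{result}{Main Result}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sq}{\mathsf q}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}[1]{\mathrm e[#1]}
\DeclareMathOperator{\Fix}{Fix}
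\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\Ell}{Ell}

\title[A mirror map in all conformal weights]{A Mirror Map in all conformal weights for Landau--Ginzburg models with nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The state space of a Landau--Ginzburg orbifold is the weight zero part of its chiral state space, a representation of the $N=2$ superconformal algebra whose supercharacter is the elliptic genus. For invertible polynomials with nonabelian symmetry groups, Clawson, Johnson, Morais, Priddis and White constructed a mirror map in weight zero under two technical conditions. We construct a mirror map on the whole chiral state space. It preserves weight and bidegree and interchanges the two supercurrents. It exists for every group of monomial symmetries after an explicit twist of the dual group action, and we determine exactly which permutation groups never require the twist. As a consequence we obtain mirror symmetry for the elliptic genera of nonabelian Landau--Ginzburg orbifolds.
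\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Landau--Ginzburg (LG) model consists of a quasihomogeneous polynomial $W$ in $N$ variables and a finite group $G$ of its symmetries. Mirror symmetry predicts that such models come in pairs which describe the same superconformal field theory. The first test of this prediction compares two finite-dimensional bigraded spaces built from Milnor rings: the A-model state space of one model and the B-model state space of the other.

When $W$ is invertible and $G=H$ is a group of diagonal symmetries, the mirror $(W^T,H^T)$ is given by the construction of Berglund, H\"ubsch, Henningson and Krawitz \cite{BHu,BHe,Kr}, and Krawitz proved that the state spaces agree. For a group $G=H\rtimes S$, where $S$ permutes the variables, the expected mirror is $(W^T,G^\vee)$ with $G^\vee=H^T\rtimes S$. This rule was proposed by Takahashi (see \cite{EG1}) and by Priddis, Ward and Williams \cite{PWW}. It does not always work. Ebeling and Gusein-Zade \cite{EG1} introduced the \emph{Parity Condition} (PC), which asks that $\dim(\CC^N)^{S_0}\equiv N\pmod 2$ for every subgroup $S_0\subseteq S$, and they conjectured that mirror symmetry holds under PC \cite{EG3}. Partial results appear in \cite{BI,EG2,EG3,PWW}.

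Our starting point is the theorem of Clawson, Johnson, Morais, Priddis and White \cite{CJMPW}. It gives a bidegree-preserving isomorphism of state spaces when $(W,G)$ satisfies their Diagonal Scaling Condition (DSC) and their Equivariant $\Phi$ Condition. They verify both conditions when $S$ has odd prime order.

The state space only records the ground states of the theory. It is the weight zero part of the \emph{chiral state space}, or half-twisted state space, which goes back to Witten \cite{Wi} and was studied algebraically by Gorbounov and Malikov \cite{GM}. This space is obtained by replacing each Milnor ring with the cohomology of a semi-infinite Koszul complex. It has a third grading, the conformal weight, and it carries two supercurrents $\sG^\pm$ which generate an action of the $N=2$ superconformal algebra. In this article we construct the mirror map in every weight. We write $\cA^{ch}$ and $\cB^{ch}$ for the chiral state space with its A-model and B-model bidegrees. We say that $S$ satisfies the \emph{Commuting Parity Condition} (CPC) if the congruence in PC holds for the subgroups generated by two commuting elements.

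\begin{result}
Let $W$ be an invertible polynomial and let $G=H\rtimes S$.
\begin{enumerate}
\item If $S$ satisfies CPC, there is an isomorphism $\cA^{ch}_{W,G}\cong\cB^{ch}_{W^T,G^\vee}$ which preserves the conformal weight and the bidegree and interchanges $\sG^+$ with $\sG^-$.
\item If $S$ does not satisfy CPC, then there is no such isomorphism for $H=G_W^{diag}$, even in weight zero.
\item With no hypothesis on $S$, and more generally for every group $G$ of monomial symmetries of $W$, the conclusion of (1) holds after the action of $G^\vee$ is multiplied by the explicit phases \eqref{eq:twist}.
\end{enumerate}
\end{result}

CPC holds whenever PC holds, and in particular for all groups of odd order. Taking supercharacters extends the duality of elliptic genera, found for diagonal groups in \cite{BHe,KY}, to nonabelian groups.

\begin{corollary*}
If $S$ satisfies CPC, then $\Ell_{W,G}(\sq,y)=(-1)^N\Ell_{W^T,G^\vee}(\sq,y^{-1})$.
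\end{corollary*}

In weight zero, our results recover the theorem of \cite{CJMPW} with DSC as the only hypothesis (Corollary~\ref{cor:dsc}). They also show that DSC is not necessary, contrary to a conjecture made there.

The method builds on Borisov's vertex algebra approach \cite{Bo1,Bo2}. When $S$ is trivial and $(W,H)$ is of Calabi--Yau type, part (1) is essentially contained in his work. The one-variable resolution in Section~\ref{sec:one} is his, and it is a form of the bosonization of \cite{FMS}. Proposition~\ref{prop:key} adapts his Key Lemma. To treat permutations we borrow the change of variable $t\mapsto t^{1/\ell}$ used for permutation orbifolds \cite{BDM} and the commutator factors of twisted lattice vertex operators \cite{Le}. The new ingredient is a description of the zero modes of all sectors above a permutation as functions on a single abelian group. In this description the centralizer acts with no ambiguity of phase, and the mirror map is a Fourier transform. We compare gradings and $N=2$ structures only; we do not construct or compare products of twisted sectors.

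Section~\ref{sec:poly} fixes notation for $W$ and $G$, and Section~\ref{sec:state} defines the chiral state spaces. In Section~\ref{sec:res} we resolve each sector by a complex in which $W$ and $W^T$ play symmetric roles. The mirror map is built in Section~\ref{sec:mirror}. Section~\ref{sec:parity} decides when the twist can be removed, and Section~\ref{sec:examples} contains examples. No knowledge of vertex algebras is needed for the proofs.

\section{Invertible Polynomials and Monomial Symmetries}\label{sec:poly}

We write $\ee r=\exp(2\pi ir)$ and apply this to vectors entry by entry. The standard basis of $\CC^N$ is $\be_1,\dots,\be_N$, and $\one=\sum_i\be_i$. A dot denotes the standard bilinear form.

\subsection{The Polynomial \texorpdfstring{$W$}{W}}

As in \cite{CJMPW} (see also \cite{KS}), an \emph{invertible polynomial} is a sum, in disjoint sets of variables, of polynomials
\[
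x_1^{a_1},\qquad x_1^{a_1}x_2+\dots+x_{k-1}^{a_{k-1}}x_k+x_k^{a_k},\qquad x_1^{a_1}x_2+\dots+x_k^{a_k}x_1,
\]
with all $a_i\ge2$. We number the monomials so that the $i$-th one contains $x_i^{a_i}$, and we let $A$ be the exponent matrix. Thus $W=\sum_ix^{A^T\be_i}$. The polynomial $W^T$ with exponent matrix $A^T$ is again invertible. \emph{A prime always marks an object attached to $W^T$.}

The vector of weights is $q=A^{-1}\one$, and $0<q_i<1$. Put $j_W=\ee q$. Then $\age j_W=\one\cdot A^{-1}\one=\age j_{W^T}$. Since the critical point of $W$ is isolated, there are an integer $M>0$ and polynomials $\varphi_{ij}$ with
\begin{equation}\label{eq:null}
x_i^M=\sum_j\varphi_{ij}\,\partial_jW .
\end{equation}

\subsection{The Group \texorpdfstring{$G$}{G}}

Let $\Lambda=A^{-1}\ZZ^N$ and $\Lambda'=A^{-T}\ZZ^N$. The groups of diagonal symmetries of $W$ and $W^T$ are $\Gamma=G_W^{diag}=\ee\Lambda$ and $\Gamma'=\ee{\Lambda'}$. They are dual under the perfect pairing
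\[
\langle\ee{n'},\ee n\rangle=\ee{n'\cdot An}.
\]
For a subgroup $H\subseteq\Gamma$, the dual group $H^T\subseteq\Gamma'$ is the annihilator of $H$.

A permutation acts by $\sigma\be_i=\be_{\sigma(i)}$. It preserves $W$ exactly when it commutes with $A$, and hence exactly when it preserves $W^T$. Let $\Sigma$ be the group of these permutations. For a diagonal matrix $\lambda$ we write $\sigma(\lambda)=\sigma\lambda\sigma^{-1}$.

\begin{definition}
A \emph{group of monomial symmetries} is a subgroup $G\subseteq\Gamma\rtimes\Sigma$. We put $H=G\cap\Gamma$ and let $S$ be the image of $G$ in $\Sigma$. Then $S$ normalizes $H$ and $H^T$, and we set $G^\vee=H^T\rtimes S$.
\end{definition}

The groups considered in \cite{CJMPW} are those with $G=H\rtimes S$.

\subsection{Cycles}

Let $g=\lambda\sigma\in\Gamma\rtimes\Sigma$, and put $N_g=\dim\Fix(g)$. Cycles of length one are always counted, so $\sigma$ has $N_\sigma$ cycles. For a cycle $c$, let $\ell_c$ be its length, choose an index $i_c\in c$, and define $\theta_c\in[0,1)$ by $\ee{\theta_c}=\prod_{i\in c}\lambda_i$. The eigenvalues of $g$ on the coordinates in $c$ are $\ee{(\theta_c+k)/\ell_c}$ for $0\le k<\ell_c$. Therefore
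\begin{equation}\label{eq:age}
\age g=\sum_c\theta_c+\frac{N-N_\sigma}2 .
\end{equation}

For $r\in\QQ$ let $\Pi^g_r$ be the spectral projector of $g$ onto $\ker(g-\ee r)$. It is an average of the matrices $\ee{-rk}g^k$. Hence it is block diagonal with respect to the cycles, and for $i\in c$,
\begin{equation}\label{eq:proj}
(\Pi_r^g)_{ii}=\begin{cases}1/\ell_c&\text{if }\ell_cr-\theta_c\in\ZZ,\\0&\text{otherwise.}\end{cases}
\end{equation}

An element $\tau$ of the centralizer $C_\Sigma(\sigma)$ permutes the cycles of $\sigma$. We denote the sign of this permutation by
\begin{equation}\label{eq:eps}
\varepsilon_\sigma(\tau)=\det(\tau|_{\Fix(\sigma)})=(-1)^{N_\sigma-\dim(\Fix(\sigma)\cap\Fix(\tau))}.
\end{equation}

\section{Chiral State Spaces}\label{sec:state}

\subsection{Fields}

All brackets are supercommutators. A \emph{field} on a super vector space is a series of operators $u(t)=\sum_ru_rt^r$, with rational exponents of bounded denominator, such that each vector is killed by $u_r$ for $r\ll0$. The $u_r$ are its \emph{modes}, and we also write $[u]_0$ for $u_0$. If the modes of two fields supercommute, their product is again a field. We put
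\[
Du=\sum_rru_rt^r,\qquad \mu u=\sum_r\ee r\,u_rt^r.
\]
The monodromy operator $\mu$ is multiplicative and does not change constant terms. For a column vector of fields $u=(u_i)_{i=1}^N$, the modes of $u_i$ are written $u_{i,r}$.

\subsection{The Sectors}

Let $g\in\Gamma\rtimes\Sigma$. Consider vectors of even fields $x,p$ and of odd fields $\xi,\eta$ subject to
\begin{gather}
\mu x=gx,\qquad\mu\xi=g\xi,\qquad\mu p=g^{-T}p,\qquad\mu\eta=g^{-T}\eta,\label{eq:mono}\\
[p_{i,-r},x_{j,r}]=[\eta_{i,-r},\xi_{j,r}]=(\Pi^g_r)_{ji},\qquad\text{all other brackets zero.}\label{eq:ccr}
\end{gather}
Let $F_g$ be the module generated by a vacuum vector, subject only to the condition that it is killed by $x_{i,r},\xi_{i,r}$ for $r<0$ and by $p_{i,r},\eta_{i,r}$ for $r\le0$. Then $F_g$ is the free supercommutative algebra on the span of the remaining modes, which we call creation modes. The annihilation modes act as the partial derivatives, so $F_g$ is irreducible.

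There are three gradings on $F_g$, each zero on the vacuum.
\begin{itemize}
\item A mode of index $r$ raises the \emph{conformal weight} $E$ by $r$.
\item The \emph{fermion number} $f$ is raised by $1$ by $\xi$ and lowered by $1$ by $\eta$.
\item The \emph{degree} $\deg$ is raised by $q_i$ by $x_i,\xi_i$ and lowered by $q_i$ by $p_i,\eta_i$.
\end{itemize}
We also put
\[
\alpha=\deg+\age g,\qquad\beta=f-\deg+\age g .
\]
The differential and the two \emph{supercurrents} are
\begin{equation}\label{eq:QG}
Q=\sum_i[\partial_iW(x)\,\xi_i]_0,\qquad
\sG^+=\sum_i\xi_ip_i,\qquad
\sG^-=\sum_i\big(\eta_iDx_i-q_iD(x_i\eta_i)\big).
\end{equation}
The operator $Q$ preserves $E$ and $\beta$, and it raises $f$ and $\alpha$ by one. The fields $\sG^\pm$ are fixed by $\mu$, so their modes have integer indices.

\begin{lemma}\label{lem:Q}
For any fields satisfying \eqref{eq:mono} and \eqref{eq:ccr}, we have $Q^2=0$, $[Q,\eta_j]=\partial_jW(x)$ and $[Q,\sG^\pm]=0$.
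\end{lemma}

\begin{proof}
The operator $Q$ is odd and supercommutes with $x$ and $\xi$, so $Q^2=0$. Since $g$ preserves $W$, the gradient satisfies $\mu\nabla W(x)=g^{-T}\nabla W(x)$. So its $r$-th mode is fixed by $(\Pi^g_{-r})^T$. By the Leibniz rule, the $r$-th mode of $[Q,\eta]$ is $(\Pi^g_{-r})^T$ applied to that of $\nabla W(x)$. Hence $[Q,\eta]=\nabla W(x)$. The same argument gives $[Q,p_j]=-\sum_i\partial_i\partial_jW(x)\xi_i$. Therefore
\[
[Q,\sG^+]=\sum_{i,j}\partial_i\partial_jW(x)\,\xi_j\xi_i=0,\qquad
[Q,\sG^-]=D\Big(W(x)-\sum_iq_ix_i\partial_iW(x)\Big)=0.\qedhere
\]
\end{proof}

Let $\HH_g$ be the cohomology of $(F_g,Q)$. As usual, $W_g=W|_{\Fix(g)}$, its Milnor ring is $\cQ_{W_g}$, and $\omega_g$ is a volume form on $\Fix(g)$.

\begin{lemma}\label{lem:finite}
The weight zero part of $\HH_g$ is $\cQ_{W_g}\cdot\omega_g$, and there $f=N_g$. Every weight space of $\HH_g$ is finite-dimensional.
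\end{lemma}

\begin{proof}
In weight zero, $F_g$ is the space of polynomial forms on $\Fix(g)$, and $Q$ is multiplication by $dW_g$. Since $W_g$ has an isolated critical point (see \cite{Mu}), this is the Koszul resolution of $\cQ_{W_g}\cdot\omega_g$.

Each weight space of $F_g$ is a finitely generated module over the ring generated by the $x_{i,0}$, and $Q$ is linear over this ring. By \eqref{eq:null}, the operator $[x_i^M]_0$ is the bracket of $Q$ with $\sum_j[\varphi_{ij}(x)\eta_j]_0$, so it vanishes on $\HH_g$. The difference $[x_i^M]_0-x_{i,0}^M$ lowers the number of modes of $p$ in a monomial, so it is nilpotent on each weight space. Thus every $x_{i,0}$ is nilpotent on each weight space of $\HH_g$.
\end{proof}

\subsection{The Definition of Chiral State Spaces}

For $\gamma\in\Gamma\rtimes\Sigma$ there is a unique isomorphism $\gamma_*:F_g\to F_{\gamma g\gamma^{-1}}$ which preserves the vacuum and satisfies
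\[
\gamma_*^{-1}x\gamma_*=\gamma x,\quad\gamma_*^{-1}\xi\gamma_*=\gamma\xi,\quad
\gamma_*^{-1}p\gamma_*=\gamma^{-T}p,\quad\gamma_*^{-1}\eta\gamma_*=\gamma^{-T}\eta .
\]
It commutes with $Q$, with $\sG^\pm$ and with the gradings. In weight zero it is the pushforward of forms.

\begin{definition}
The \emph{chiral state space} of $(W,G)$ is $\big(\bigoplus_{g\in G}\HH_g\big)^G$. We denote it by $\cA^{ch}_{W,G}$ or $\cB^{ch}_{W,G}$ when it is given the respective bidegree
\[
\bideg_A=(\alpha-\age j_W,\ \beta-\age j_W),\qquad
\bideg_B=(\alpha-\age j_W,\ N-\beta-\age j_W).
\]
The \emph{elliptic genus} $\Ell_{W,G}(\sq,y)$ is the trace of $(-1)^f\sq^Ey^{\beta-N/2}$ on this space.
\end{definition}

By Lemma~\ref{lem:finite} and the identity $\age g+\age g^{-1}=N-N_g$, the weight zero parts are exactly the bigraded state spaces $\cA_{W,G}$ and $\cB_{W,G}$ of \cite{CJMPW}.

\subsection{Relation to other work}

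This subsection is not used in the proofs. After dividing $\xi$ and $p$ by $t$, the space $F_1$ is the $bc$-$\beta\gamma$ vertex algebra, $Q$ is the residue of $dW$, and $\sG^\pm$ are, up to powers of $t$, the generators of Witten's $N=2$ algebra \cite{Wi,GM}. The other $F_g$ are the twisted sectors of \cite{FS}. So a map which interchanges $\sG^+$ and $\sG^-$ is a map of $N=2$ modules twisted by the mirror automorphism.

For fixed $E$ and $\beta$ the complex $F_g$ is finite-dimensional, so the elliptic genus can be computed before taking cohomology. This gives the familiar expression
\[
\Ell_{W,G}=\frac1{|G|}\sum_{gh=hg}\ \prod_{i=1}^Ny^{\theta_i-\frac12}\prod_{k\ge0}
\frac{(1-h_i^{-1}y^{1-q_i}\sq^{k+\theta_i})(1-h_iy^{q_i-1}\sq^{k+1-\theta_i})}
{(1-h_i^{-1}y^{-q_i}\sq^{k+\theta_i})(1-h_iy^{q_i}\sq^{k+1-\theta_i})},
\]
in which $\ee{\theta_i}$, $h_i$ and $\ee{q_i}$ are the eigenvalues of $g$, $h$ and $j_W$ in a common eigenbasis, with $0\le\theta_i<1$.

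\section{A Resolution of the Sectors}\label{sec:res}

\subsection{One variable}\label{sec:one}

In this subsection all fields are scalar and have integer modes. Let $\mathsf F$ be the space $F_g$ for $N=1$ and $g=1$. Let $\mathsf R$ be freely generated from vectors $|m,n\rangle$, $m,n\in\ZZ$, by even modes $a_r,b_r$ $(r>0)$ and odd modes $\psi_r$ $(r\ge0)$, $\chi_r$ $(r>0)$. The negative modes and $\chi_0$ kill $|m,n\rangle$, the operators $a_0$ and $b_0$ act by $n$ and $m$ respectively, and the only nonzero brackets are
\[
[b_{-r},a_r]=r,\qquad[\chi_{-r},\psi_r]=1\qquad(r\in\ZZ).
\]
Let $\mathsf R^n$ be the part on which $a_0=n$. Put $z|m,n\rangle=|m+1,n\rangle$ and $T|m,n\rangle=(-1)^m|m,n+1\rangle$, and define
\[
X=z\,t^{a_0}\exp\sum_{r\ne0}\frac{a_rt^r}r,\qquad
Y=T\,t^{b_0}\exp\sum_{r\ne0}\frac{b_rt^r}r,\qquad
d=[\psi b]_0,\qquad\check Q=[\chi Y]_0 .
\]
Each exponential means the product of the exponentials over $r>0$ and over $r<0$. Thus $X$ and $Y$ are invertible fields. Clearly $d^2=\check Q^2=0$.

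The next lemma is due to Borisov \cite{Bo1}. We include a proof in our conventions.

\begin{lemma}\label{lem:one}
The fields $x=X$, $\xi=X\psi$, $\eta=X^{-1}\chi$ and $p=[d,\eta]$ satisfy \eqref{eq:ccr} and supercommute with $\check Q$. Sending the vacuum to $|0,0\rangle$ gives an exact sequence
\[
0\to\mathsf F\to\mathsf R^0\xrightarrow{\check Q}\mathsf R^1\xrightarrow{\check Q}\mathsf R^2\to\cdots .
\]
\end{lemma}

\begin{proof}
\emph{The relations.} Let $\delta(w/t)=\sum_{r\in\ZZ}(w/t)^r$. The only nonzero bracket among $x,\xi,\eta$ is
\[
[\eta(t),\xi(w)]=X^{-1}(t)X(w)\delta(w/t)=\delta(w/t).
\]
From $[b_{-r},X(t)]=t^rX(t)$ we get $[d,x]=\xi$. Applying $[d,\cdot]$ to $[\eta,x]$ and $[\eta,\xi]$ now gives $[p(t),x(w)]=\delta(w/t)$ and $[p,\xi]=0$. Since $[d,\chi]=b$, the mode $p_r$ is the locally finite sum over $k$ of the terms $(X^{-1})_kb_{r-k}-(X^{-1}\psi)_k\chi_{r-k}$. The bracket of this term with $\eta_s$ is
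\[
(X^{-2})_{k+s}\chi_{r-k}-(X^{-1})_k\eta_{r+s-k}.
\]
Each of the two products sums over $k$ to $(X^{-2}\chi)_{r+s}$. So $[p,\eta]=0$, and applying $[d,\cdot]$ gives $[p,p]=0$.

\emph{Compatibility with $\check Q$.} Move the annihilation operators to the right and use $zT=-Tz$. One finds that both $X^{\pm1}(t)Y(w)$ and $Y(w)X^{\pm1}(t)$ are equal to $(t-w)^{\pm1}\mathcal N_\pm(t,w)$, expanded in $w/t$ and in $t/w$ respectively. Here $\mathcal N_\pm$ is the normally ordered product, in which one may set $w=t$. Hence
\begin{align*}
[x(t),\chi(w)Y(w)]&=0,\\
[\xi(t),\chi(w)Y(w)]&=\delta(w/t)(t-w)\mathcal N_+=0,\\
[\eta(t),\chi(w)Y(w)]&=t^{-1}\delta(w/t)\chi(t)\chi(w)\mathcal N_-=0.
\end{align*}
Also $[d,\check Q]=[bY]_0=[DY]_0=0$, so $p$ commutes with $\check Q$ too. The vector $|0,0\rangle$ is killed by $d$, by $\check Q$, and by the annihilation modes of $x,\xi,\eta$, hence also by those of $p$. Since $\mathsf F$ is irreducible, it embeds in $\mathsf R^0\cap\ker\check Q$.

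\emph{Exactness.} The bracket of $\check Q$ with $[\psi Y^{-1}]_0$ is $[YY^{-1}]_0=1$. This proves exactness at $\mathsf R^n$ for $n>0$. At $\mathsf R^0$ we count dimensions. Let $E$ be $mn$ plus the sum of the mode indices, and let $f$ be the number of $\psi$'s minus the number of $\chi$'s. These extend the gradings of $\mathsf F$, and $\check Q$ preserves $E$, $m$ and $f+n$.

Put $(\sq)=\prod_{k\ge1}(1-\sq^k)$. By the Jacobi triple product, the fermionic monomials with a given $f$ have generating series $\sq^{f(f-1)/2}/(\sq)$. So the part of $\mathsf R^0\cap\ker\check Q$ with given $m$ and $f$ has generating series
\begin{equation}\label{eq:count}
\sum_{n\ge0}(-1)^n\frac{\sq^{mn+(f-n)(f-n-1)/2}}{(\sq)^3}
=\frac{\sq^{f(f-1)/2}}{(\sq)^3}\sum_{n\ge0}(-1)^n\sq^{n(n+1)/2+n(m-f)},
\end{equation}
where each power of $\sq$ receives finitely many contributions. The corresponding series for $\mathsf F$ is $\sq^{f(f-1)/2}/(\sq)$ times the coefficient of $y^{m-f}$ in
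\[
\prod_{k\ge0}\frac1{(1-y\sq^k)(1-y^{-1}\sq^{k+1})}=\frac1{(\sq)^2}\sum_{n\in\ZZ}\frac{(-1)^n\sq^{n(n+1)/2}}{1-y\sq^n},\qquad|\sq|<|y|<1 .
\]
This identity is the classical partial fraction expansion of the reciprocal of a theta function. Let $u_n=(-1)^n\sq^{n(n+1)/2+nk}$. The coefficient of $y^k$ in the last sum is $\sum_{n\ge0}u_n$ if $k\ge0$ and $-\sum_{n<0}u_n$ if $k<0$. These two expressions agree, because $u_{-n-2k-1}=-u_n$. So the series for $\mathsf F$ equals \eqref{eq:count}.
\end{proof}

\subsection{The complex attached to a permutation}

Fix $\sigma\in\Sigma$, of order $k$. Write $\Pi_r=\Pi_r^\sigma$ and $\bar v=\Pi_0v$, and note that $\Pi_r^T=\Pi_{-r}$. The matrix
\[
B=\sum_{s=0}^{k-1}\Big(\frac sk-\frac12\Big)\sigma^{-s}
\]
commutes with $A$, with $A^T$ and with $C_\Sigma(\sigma)$. Comparing coefficients of the powers of $\sigma$ gives
\begin{equation}\label{eq:B}
B+B^T=-1,\qquad(1-\sigma)B=\sigma-\Pi_0 .
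\end{equation}

\subsubsection*{Zero modes}
Consider the abelian group
\[
Z=\{(z,\nu)\in(\CC^*)^N\times\QQ^N:\ \sigma\nu=\nu,\ \ \ee\nu\,z\,\sigma(z)^{-1}\in\Gamma\}.
\]
For $g=\lambda\sigma$, let $Z_g\subseteq Z$ be the subset on which $\ee\nu z\sigma(z)^{-1}=\lambda$, that is, $gz=\ee\nu z$. Let $U$ be the space of functions on $Z$ that are regular in $z$ and vanish for all but finitely many $\nu$. Then $U=\bigoplus_{g\in\Gamma\sigma}U_g$, where $U_g$ consists of the functions supported on $Z_g$.

We use the following operators on $U$. For $m\in\ZZ^N$ we have multiplication by $z^m$. The vector $a_0$ is multiplication by $\nu$. The vector $b_0=\Pi_0(z_i\partial/\partial z_i)_i$ consists of vector fields tangent to $Z$, and it acts by $\bar m$ on the restriction of $z^m$ to any component. Finally, for $(w,\nu)\in Z$, let $L(w,\nu)$ be the pushforward under translation by $(w,\nu)$. It commutes with $b_0$, it raises $a_0$ by $\nu$, and
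\begin{equation}\label{eq:zL}
z^mL(w,\nu)=w^mL(w,\nu)z^m .
\end{equation}
For $h\in\Gamma$ and $n\in\Lambda$ put
\[
h_*=L(h,0),\qquad T_n=L(\ee{Bn},\bar n).
\]
By \eqref{eq:B}, the point $(\ee{Bn},\bar n)$ lies in $Z$, and translation by it multiplies $\lambda$ by $\ee{\sigma n}$. In particular $T_{\be_i}$ preserves each $U_g$. We have $\ee{n\cdot b_0}=L(\ee{-\bar n},0)$, and \eqref{eq:B} gives $B\sigma^{-1}=B+1-\Pi_0$. Therefore
\begin{equation}\label{eq:Tshift}
T_{\sigma^{-1}n}=\ee n_*\,T_n\,\ee{n\cdot b_0}.
\end{equation}

\subsubsection*{Oscillators}
Take even modes $a_{i,r},b_{i,r}$ $(r\ne0)$ and odd modes $\psi_{i,r},\chi_{i,r}$. We require $\mu u=\sigma u$ for $u=a,b,\psi,\chi$, and the only nonzero brackets are
\begin{equation}\label{eq:osc}
[b_{i,-r},a_{j,r}]=r(\Pi_r)_{ji},\qquad[\chi_{i,-r},\psi_{j,r}]=(\Pi_r)_{ji}.
\end{equation}
Let $O$ be the irreducible module generated by a vacuum that is killed by the negative modes and by the $\chi_{i,0}$.

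\subsubsection*{The complex}
Put $R_g=U_g\otimes O$ and $R=U\otimes O$. Together with $a_0$ and $b_0$, the oscillators form vectors of fields $a,b,\psi,\chi$ on $R$. Define
\begin{gather*}
X_i=z_i\,t^{a_{i,0}}\exp\sum_{r\ne0}\frac{a_{i,r}t^r}r,\qquad
Y_i=T_{\be_i}\,t^{b_{i,0}}\exp\sum_{r\ne0}\frac{b_{i,r}t^r}r,\\
Q=\sum_i\big[(A\psi)_i\,X^{A^T\be_i}\big]_0,\qquad
\check Q=\sum_i[\chi_iY_i]_0,\qquad d=[\psi\cdot b]_0 .
\end{gather*}
All of these preserve each $R_g$. We grade $R$ as follows. The weight $E$ is $a_0\cdot b_0$ plus the sum of the mode indices, $f$ is the number of $\psi$'s minus the number of $\chi$'s, and
\begin{equation}\label{eq:gradings}
\alpha=q\cdot b_0+\one\cdot a_0+\frac{N-N_\sigma}2,\qquad
\beta=f-q\cdot b_0+\one\cdot a_0+\frac{N-N_\sigma}2 .
\end{equation}
The modes $X_{i,r}$ and $Y_{i,r}$ raise $E$ by $r$. Both $Q$ and $\check Q$ are odd, preserve $E$ and $\beta$, and raise $\alpha$ by one.

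An element $\gamma=h\tau$ of $\Gamma\rtimes C_\Sigma(\sigma)$ acts on $U$ by pushforward under $(z,\nu)\mapsto(\gamma z,\tau\nu)$. It acts on $O$ by fixing the vacuum and by $\gamma_*^{-1}u\gamma_*=\tau u$ for $u=a,b,\psi,\chi$. Then $\gamma_*^{-1}X\gamma_*=\gamma X$ and $\gamma_*^{-1}Y\gamma_*=\tau Y$. So $\gamma_*$ commutes with $Q$, $\check Q$ and $d$.

\subsection{The cohomology of the complex}

Fix $g=\lambda\sigma$. On the coordinates in a cycle $c$, the equation $gz=\ee\nu z$ is solvable exactly when
\[
n_c:=\ell_c\nu_{i_c}-\theta_c
\]
is an integer, and then $z_{i_c}$ is a free coordinate on the set of solutions. So $R_g$ is graded by the integers $n_c$, and $U_g$ is the tensor product over the cycles of spaces with bases $|m,n\rangle$. Here $|m,n\rangle$ is the function equal to $z_{i_c}^m$ where $n_c=n$, and to zero elsewhere.

\begin{lemma}\label{lem:embed}
There is an identification $R_g=\bigotimes_c\mathsf R$ under which $\check Q=\sum_c\check Q_c$, where $\check Q_c$ is the one-variable differential on the factor $c$. The fields
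\[
x_i=X_i,\qquad\xi_i=X_i\psi_i,\qquad\eta_i=X_i^{-1}\chi_i,\qquad p_i=[d,\eta_i]
\]
satisfy \eqref{eq:mono} and \eqref{eq:ccr}, and they supercommute with every $\check Q_c$. They identify $F_g$ with $\bigotimes_c\mathsf F\subset R_g$, compatibly with $Q$, with $E,f,\alpha,\beta$, and with the action of $\Gamma\rtimes C_\Sigma(\sigma)$.
\end{lemma}

\begin{proof}
Fix $c$, write $i=i_c$, $\ell=\ell_c$, $\theta=\theta_c$, and put $s=t^{1/\ell}$. The oscillators with index in $c$ are multiples of those with index $i$. Define one-variable fields by
\[
a^{(c)}(s)=\ell a_i(t)-\theta,\quad b^{(c)}(s)=\ell b_i(t),\quad\psi^{(c)}(s)=\psi_i(t),\quad\chi^{(c)}(s)=\ell\chi_i(t).
\]
By \eqref{eq:proj} for $\sigma$, these have the brackets of Section~\ref{sec:one}, and their zero modes act as prescribed there. This gives $R_g=\bigotimes_c\mathsf R$. The vector $B\be_i$ is supported on $c$, and $B_{ii}=-\frac12$ by \eqref{eq:B}. So $T_{\be_i}|m,n\rangle=(-1)^m|m,n+1\rangle$, and hence
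\[
X_i(t)=s^\theta X^{(c)}(s),\qquad Y_i(t)=Y^{(c)}(s).
\]

The equation $\ee\nu z=gz$ gives $\mu X=gX$, and \eqref{eq:Tshift} with $n=\be_j$ gives $\mu Y=\sigma Y$. The first of these implies \eqref{eq:mono}. By the second, the $\ell$ terms $[\chi_jY_j]_0$ with $j\in c$ are all equal, so their sum is $\check Q_c$. In the same way $d$ is the sum of the one-variable operators $d$. It follows that
\[
x_i=s^\theta x^{(c)},\quad\xi_i=s^\theta\xi^{(c)},\quad p_i=\ell^{-1}s^{-\theta}p^{(c)},\quad\eta_i=\ell^{-1}s^{-\theta}\eta^{(c)}.
\]
Lemma~\ref{lem:one} and \eqref{eq:proj} now give \eqref{eq:ccr}, and the vanishing of the brackets with each $\check Q_c$, for the indices $i_c$. The other indices follow from \eqref{eq:mono}. Since $0\le\theta<1$, annihilation modes correspond to annihilation modes. Therefore $F_g=\bigotimes_c\mathsf F$.

The operator $Q$ on $R_g$ is given by the formula \eqref{eq:QG} in these fields. The vacuum of $F_g$ is the indicator function of the component of $Z_g$ on which all $n_c$ vanish, tensored with the vacuum of $O$. The group maps such vectors to one another and transforms the fields correctly, so the embedding is equivariant. Finally, the vacuum has $E=f=0$, and on $F_g$ we have $q\cdot b_0=\deg$ and $\one\cdot a_0=\sum_c\theta_c$. By \eqref{eq:age} the gradings agree.
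\end{proof}

In particular $[Q,\check Q]=0$, so $Q+\check Q$ is a differential.

\begin{proposition}\label{prop:key}
The inclusion $(F_g,Q)\to(R_g,Q+\check Q)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Number the cycles $c_1,\dots,c_{N_\sigma}$. Let $R^{(l)}\subseteq R_g$ be the subcomplex on which $n_{c_1},\dots,n_{c_l}\ge0$. We show that each successive quotient in
\[
F_g\subset R^{(N_\sigma)}\subset\dots\subset R^{(1)}\subset R^{(0)}=R_g
\]
is acyclic.

The quotient $R^{(N_\sigma)}/F_g$ is graded by $\sum_cn_c\ge0$. This degree is preserved by $Q$ and raised by one by $\check Q$. By Lemma~\ref{lem:one} and the K\"unneth formula, the quotient is acyclic for $\check Q$. The top component of a cocycle for $Q+\check Q$ is $\check Q$-closed, so it equals $\check Qv$ with $v$ of degree one less. Subtracting $(Q+\check Q)v$ lowers the top degree, and after finitely many steps we reach zero.

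Now consider $R^{(l-1)}/R^{(l)}$, on which $n_c<0$ for $c=c_l$. Put $i=i_c$ and
\[
\kappa=\sum_j\big[X_i^{-M}\varphi_{ij}(x)\,\eta_j\big]_0 .
\]
This operator preserves the grading by the $n$'s, so it acts on the quotient. By \eqref{eq:null} and Lemma~\ref{lem:Q}, we have $[Q,\kappa]=1$. For a cycle $\tilde c\ne c$, the operator $\check Q_{\tilde c}$ supercommutes with $x$, $\eta$ and $X_i^{-1}$, and hence with $\kappa$. So
\[
[Q+\check Q,\kappa]=1+[\check Q_c,\kappa].
\]
The last term raises $n_c$ by one, so it is locally nilpotent on the quotient. Thus an invertible chain map is homotopic to zero, and the quotient is acyclic.
\end{proof}

\section{Mirror Symmetry in All Weights}\label{sec:mirror}

We keep $\sigma$ fixed and apply Section~\ref{sec:res} to both $W$ and $W^T$. Our goal is an isomorphism $R\to R'$ that takes $Q$ to $\check Q'$ and $\check Q$ to $Q'$.

\subsection{A Fourier transform on the zero modes}

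For $h'\in\Gamma'$, let $P_{h'}$ act on the sector $\lambda\sigma$ by the scalar $\langle h',\lambda\rangle$. For $h\in\Gamma$, let $P'_h$ act on the mirror sector $\lambda'\sigma$ by $\langle\lambda',h\rangle$. For $m\in\ZZ^N$ we write $m'=A^{-T}m\in\Lambda'$.

\begin{proposition}\label{prop:fourier}
There is a canonical isomorphism $\cF:U\to U'$ which commutes with $C_\Sigma(\sigma)$ and transforms operators as follows:
\begin{gather}
z^m\mapsto\ee{m'}_*T'_{m'},\qquad T_n\mapsto z'^{An},\qquad a_0\mapsto A^{-1}b_0',\qquad b_0\mapsto A^Ta_0',\label{eq:F1}\\
h_*\mapsto(P'_h)^{-1},\qquad P_{h'}\mapsto\big(\sigma^{-1}(h')\big)_*^{-1}.\label{eq:F2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the central extension of $\ZZ^N\times\Lambda$ by $\CC^*$ with generators $z^m$ and $T_n$, multiplicative in $m$ and in $n$, and with relations $z^mT_n=\ee{m\cdot Bn}T_nz^m$. It acts on $U$ by \eqref{eq:zL}. We have $\ee{m'}_*T'_{m'}=L'(\ee{(B+1)m'},\Pi_0m')$, and \eqref{eq:B} gives
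\[
An\cdot(B+1)m'=-n\cdot B^Tm=-m\cdot Bn .
\]
So the first two assignments of \eqref{eq:F1} define an action of $\mathcal G$ on $U'$.

If $(\ee v,\nu)\in Z$, then $\nu+(1-\sigma)v\in\Lambda$, so $\nu\in\Pi_0\Lambda$. Thus $(b_0,a_0)$ grades $U$ by $\Pi_0\ZZ^N\times\Pi_0\Lambda$. Likewise $(A^Ta'_0,A^{-1}b'_0)$ grades $U'$ by the same group. On both spaces $z^mT_n$ shifts the degree by $(\bar m,\bar n)$, and every degree has this form. So both representations are induced from their degree zero parts $U^0$ and $U'^0$, which are representations of the subgroup $\mathcal G_0$ defined by $\bar m=\bar n=0$. To obtain \eqref{eq:F1}, it suffices to give a $\mathcal G_0$-isomorphism $U^0\to U'^0$.

The space $U^0$ consists of the functions on the finite group
\[
K=\{z:z\sigma(z)^{-1}\in\Gamma\}\big/\{z:\sigma(z)=z\},
\]
and $U'^0$ consists of the functions on the analogous group $K'$. Let $u\in U^0$ be the constant function $1$, and let $v'\in U'^0$ be the indicator function of the identity. For $\bar n=0$, the element $T_n$ of $\mathcal G$ fixes both $u$ and $v'$, since it acts by a translation of $K$ and by a character of $K'$.

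Put $M_0=\{m\in\ZZ^N:\bar m=0\}=(1-\sigma^{-1})\ZZ^N$. The two subgroups of the torus in the definition of $K$ are cut out by the equations $z^m=1$ for $m\in A^TM_0$ and for $m\in M_0$, respectively. So $M_0/A^TM_0$ is the character group of $K$, and the vectors $z^mu$, for $m\in M_0/A^TM_0$, form a basis of $U^0$.

On the other side, $z\mapsto z\sigma(z)^{-1}$ identifies $K'$ with
\[
\Gamma'\cap\ee{\ker\Pi_0}=\ee{A^{-T}M_0}\cong M_0/A^TM_0 .
\]
For $m\in M_0$ this map takes $\ee{(B+1)m'}$ to $\ee{m'}$, because $(1-\sigma)(B+1)=1-\Pi_0$. So the vectors $\ee{m'}_*T'_{m'}v'$, for $m\in M_0/A^TM_0$, are the indicator functions of the points of $K'$, and they form a basis of $U'^0$. The group $\mathcal G_0$ acts on the two bases by the same formulas. This defines $\cF$, normalized by $\cF u=v'$.

An element $\tau\in C_\Sigma(\sigma)$ fixes $u$ and $v'$, and on both sides it conjugates the action of $z^mT_n$ into that of $z^{\tau m}T_{\tau n}$. Since $u$ generates $U$, the map $\cF$ commutes with $\tau_*$.

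It remains to prove \eqref{eq:F2}. The definition of $Z_g$ and equation \eqref{eq:Tshift} give
\[
P_{\ee{m'}}=z^{(1-\sigma^{-1})m}\,\ee{m\cdot a_0},\qquad
\ee n_*=T_{(\sigma^{-1}-1)n}\,\ee{-n\cdot b_0}.
\]
By \eqref{eq:F1}, the second operator goes to $z'^{(\sigma^{-1}-1)An}\,\ee{-An\cdot a'_0}=(P'_{\ee n})^{-1}$. Since $(B+1)(1-\sigma^{-1})=\Pi_0-\sigma^{-1}$, the first goes to
\[
L'(\ee{(\Pi_0-\sigma^{-1})m'},0)\,\ee{m'\cdot b_0'}=L'(\ee{-\sigma^{-1}m'},0).\qedhere
\]
\end{proof}

\subsection{The unprojected mirror map}

Put $\HH^{un}_\sigma=\bigoplus_{\lambda\in\Gamma}\HH_{\lambda\sigma}$. The following theorem does not involve a choice of $G$.

\begin{theorem}\label{thm:un}
For every $\sigma\in\Sigma$ there is an isomorphism $\Phi_\sigma:\HH^{un}_\sigma\to\HH'^{un}_\sigma$, canonical up to sign, with these properties.
\begin{enumerate}
\item It preserves $E$ and $\alpha$, replaces $\beta$ by $N-\beta$, and changes the parity of $f$ by $N_\sigma$.
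\item It transforms $\sG^\pm$ into $\sG'^\mp$.
\item It transforms $h_*$ and $P_{h'}$ as in \eqref{eq:F2}.
\item It transforms $\tau_*$ into $\varepsilon_\sigma(\tau)\tau_*$ for every $\tau\in C_\Sigma(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Pi_r^T=\Pi_{-r}$, the relations \eqref{eq:osc} are symmetric under $a\leftrightarrow b$ and under $\psi\leftrightarrow\chi$. Since $A$ commutes with $\Pi_r$, they are therefore preserved by the substitution
\begin{equation}\label{eq:subst}
a\mapsto A^{-1}b',\qquad b\mapsto A^Ta',\qquad\psi\mapsto A^{-1}\chi',\qquad\chi\mapsto A^T\psi'.
\end{equation}
The mode $\psi'_{i,0}$ depends only on the cycle containing $i$. Order the cycles, and let $o'\in O'$ be the product $\prod_c\psi'_{i_c,0}$ applied to the vacuum. This vector is killed by all negative modes and by the $\psi'_{i,0}$. As $O$ and $O'$ are irreducible, there is a unique isomorphism $O\to O'$ which realizes \eqref{eq:subst} and sends the vacuum to $o'$. It replaces $f$ by $N_\sigma-f$. Since $\tau_*o'=\varepsilon_\sigma(\tau)o'$, it transforms $\tau_*$ into $\varepsilon_\sigma(\tau)\tau_*$.

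Tensor this map with $\cF$ to get $\Phi:R\to R'$. By \eqref{eq:F1}, the substitution \eqref{eq:subst} holds for the zero modes as well, and
\[
X^{A^T\be_i}\mapsto Y'_i,\qquad Y_i\mapsto X'^{A\be_i}.
\]
Hence $Q\mapsto\check Q'$ and $\check Q\mapsto Q'$. By Proposition~\ref{prop:key}, applied to $W$ and to $W^T$, the map $\Phi$ induces an isomorphism $\Phi_\sigma$ satisfying (3) and (4).

For (1), observe that $a_0\cdot b_0\mapsto a_0'\cdot b_0'$, $q\cdot b_0\mapsto\one\cdot a_0'$ and $\one\cdot a_0\mapsto q'\cdot b_0'$. So $E$ and $\alpha$ are preserved. By \eqref{eq:gradings}, the operator $\beta$ becomes
\[
N_\sigma-f'-\one\cdot a_0'+q'\cdot b_0'+\frac{N-N_\sigma}2=N-\beta'.
\]

For (2), define fields on $R$ by
\[
\widehat\sG^+=\psi\cdot b-\one\cdot D\psi,\qquad\widehat\sG^-=\chi\cdot a-q\cdot D\chi .
\]
By \eqref{eq:subst}, $\Phi$ transforms $\widehat\sG^\pm$ into $\widehat\sG'^\mp$. It is enough to show that these fields supercommute with $Q$ and $\check Q$, and that they restrict to $\sG^\pm$ on $F_g$.

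We have $\eta_iDx_i=\chi_ia_i$ and $x_i\eta_i=\chi_i$. So $\widehat\sG^-$ is given by \eqref{eq:QG} on all of $R_g$, and it supercommutes with $Q$ and $\check Q$ by Lemmas~\ref{lem:Q} and~\ref{lem:embed}. The same holds for $W^T$. Transporting back by $\Phi$, we see that $\widehat\sG^+$ also supercommutes with $Q$ and $\check Q$. It preserves the $n_c$. So it preserves $F_g$, which is the kernel of $\check Q$ on the part where all $n_c=0$.

Both $\widehat\sG^+$ and $\sG^+$ have only integer modes. For $r\in\ZZ$ put $\Delta=\widehat\sG^+_r-\sG^+_r$, an operator on $F_g$. From $[b_{i,-s},X_j(t)]=(\Pi_s)_{ji}t^sX_j(t)$ and \eqref{eq:ccr}, both terms of $\Delta$ have bracket $t^{-r}\xi_j(t)$ with $x_j(t)$, and bracket zero with $\xi_j(t)$. So $\Delta$ supercommutes with $x$ and $\xi$. It also preserves $\deg$ and raises $f$ by one.

We claim that $\Delta v=0$ when $v$ is a monomial in the creation modes of $p$ and $\eta$. By induction on the length of $v$, the vector $\Delta v$ is killed by all annihilation modes of $x$ and $\xi$. It is therefore a polynomial in the creation modes of $x$ and $\xi$, which all have positive degree. If $v$ is not the vacuum, then $\deg v<0$, so $\Delta v=0$. If $v$ is the vacuum, then $\Delta v$ is a multiple of the vacuum with $f=1$, so again $\Delta v=0$. These monomials generate $F_g$ under $x$ and $\xi$. Hence $\Delta=0$.
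\end{proof}

\subsection{Passing to the invariants}

Let $G$ be a group of monomial symmetries. For $\sigma\in S$ choose $\rho_\sigma\in\Gamma$ with $\rho_\sigma\sigma\in G$. For commuting $\sigma,\tau\in S$ and for $\lambda',h'\in H^T$, define
\begin{equation}\label{eq:twist}
\vartheta(\lambda'\sigma,h'\tau)=\varepsilon_\sigma(\tau)\,\frac{\langle\sigma(h'),\rho_\sigma\rangle}{\langle\tau(\lambda'),\rho_\tau\rangle}.
\end{equation}
This does not depend on the choices, since $H^T$ annihilates $H$. If $G=H\rtimes S$, we can take all $\rho_\sigma=1$, and $\vartheta$ is just the sign $\varepsilon_\sigma(\tau)$. Modifications of a group action by phases are familiar from discrete torsion; see \cite{KS2} for diagonal groups and \cite{Di} for permutations.

\begin{definition}\label{def:twisted}
For $\sigma\in S$, consider the vectors of $\bigoplus_{\lambda'\in H^T}\HH'_{\lambda'\sigma}$ that are fixed, for every $\gamma'\in H^T\rtimes C_S(\sigma)$, by the operator acting on $\HH'_{\lambda'\sigma}$ as $\vartheta(\lambda'\sigma,\gamma')\gamma'_*$. The space $\cB^{ch,\vartheta}_{W^T,G^\vee}$ is the sum of these subspaces over representatives $\sigma$ of the conjugacy classes of $S$, with the B-model bidegree.
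\end{definition}

An invariant vector of $\bigoplus_{g\in G}\HH_g$ is determined by its components above the representatives $\sigma$. The component above $\sigma$ can be any vector fixed by the preimage of $C_S(\sigma)$ in $G$. Following \cite{EG3}, we call the space of these components the \emph{level} $\sigma$. The same remark for $G^\vee$ shows that Definition~\ref{def:twisted} gives $\cB^{ch}_{W^T,G^\vee}$ when $\vartheta=1$.

\begin{theorem}\label{thm:main}
Let $W$ be any invertible polynomial and $G$ any group of monomial symmetries of $W$. The maps $\Phi_\sigma$ give an isomorphism
\[
\cA^{ch}_{W,G}\cong\cB^{ch,\vartheta}_{W^T,G^\vee}
\]
which preserves level, conformal weight and bidegree, and which interchanges $\sG^+$ with $\sG^-$.
\end{theorem}

\begin{proof}
Level $\sigma$ of $\cA^{ch}_{W,G}$ consists of the $v\in\HH^{un}_\sigma$ with
\[
h_*v=v,\qquad P_{h'}v=\langle h',\rho_\sigma\rangle v,\qquad(\rho_\tau)_*\tau_*v=v
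\]
for all $h\in H$, $h'\in H^T$ and $\tau\in C_S(\sigma)$. Indeed, the middle equations say that only the sectors in $H\rho_\sigma\sigma$ occur. Put $v'=\Phi_\sigma v$, and replace $h'$ by $\sigma(h')$. By Theorem~\ref{thm:un}, the equations become
\[
P'_hv'=v',\qquad\langle\sigma(h'),\rho_\sigma\rangle\,h'_*v'=v',\qquad\varepsilon_\sigma(\tau)(P'_{\rho_\tau})^{-1}\tau_*v'=v'.
\]
The first says that only the sectors in $H^T\sigma$ occur. The other two are the conditions of Definition~\ref{def:twisted} for $\gamma'=h'$ and for $\gamma'=\tau$, and the operator attached to $h'\tau$ is the composite of these two. The remaining assertions follow from parts (1) and (2) of Theorem~\ref{thm:un}, together with $\age j_W=\age j_{W^T}$.
\end{proof}

This proves part (3) of the Main Result.

\section{Removing the twist}\label{sec:parity}

From now on $G=H\rtimes S$.

\subsection{The Commuting Parity Condition}

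\begin{condition}[CPC]
For all commuting $\sigma,\tau\in S$, we have $\dim(\Fix(\sigma)\cap\Fix(\tau))\equiv N\pmod2$.
\end{condition}

CPC is equivalent to the triviality of $\varepsilon_\sigma$ on $C_S(\sigma)$ for every $\sigma\in S$. To see this, take one of the two permutations to be the identity. Then either statement gives $N_\sigma\equiv N\pmod 2$ for all $\sigma\in S$, and \eqref{eq:eps} shows that the two statements agree. A group of odd order has no nontrivial homomorphism to $\{\pm1\}$, so CPC holds when $|S|$ is odd.

\begin{theorem}\label{thm:sharp}
For an invertible polynomial $W$ and a subgroup $S\subseteq\Sigma$, the following are equivalent.
\begin{enumerate}
\item $S$ satisfies CPC.
\item For every $H\subseteq\Gamma$ normalized by $S$, there is an isomorphism $\cA^{ch}_{W,H\rtimes S}\cong\cB^{ch}_{W^T,H^T\rtimes S}$ which preserves level, conformal weight and bidegree, and interchanges $\sG^+$ with $\sG^-$.
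\item There is a bidegree-preserving isomorphism $\cA_{W,\Gamma\rtimes S}\cong\cB_{W^T,S}$ in weight zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1) we have $\vartheta=1$, so Theorem~\ref{thm:main} gives (2). Clearly (2) implies (3).

Suppose that (1) fails, and take $H=\Gamma$, so that $H^T$ is trivial. By Theorem~\ref{thm:main}, level $\sigma$ of $\cA_{W,\Gamma\rtimes S}$ is isomorphic to the part of $\cQ_{W^T_\sigma}\cdot\omega_\sigma$ on which $C_S(\sigma)$ acts by $\varepsilon_\sigma$. Level $\sigma$ of $\cB_{W^T,S}$ is the invariant part. The levels with $\varepsilon_\sigma$ trivial contribute equally to both sides.

Let $\alpha_0$ be the least value of $\alpha(\omega_\sigma)$ among the other levels. At $\alpha=\alpha_0$, each of the corresponding spaces $\cQ_{W^T_\sigma}\cdot\omega_\sigma$ is either zero or the line $\CC\omega_\sigma$, and the second case occurs. The centralizer acts on this line by $\varepsilon_\sigma\ne1$. So the A-model has strictly larger dimension than the B-model at $\alpha=\alpha_0$, and (3) fails.
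\end{proof}

This proves parts (1) and (2) of the Main Result. We do not claim that CPC is necessary for each individual $H$.

\begin{corollary}
If $S$ satisfies CPC, then $\Ell_{W,G}(\sq,y)=(-1)^N\Ell_{W^T,G^\vee}(\sq,y^{-1})$. The same identity holds for the contribution of each level.
\end{corollary}

\begin{proof}
The map $\Phi_\sigma$ preserves $E$, negates $\beta-N/2$, and multiplies $(-1)^f$ by $(-1)^{N_\sigma}=(-1)^N$.
\end{proof}

\subsection{The Diagonal Scaling Condition}

The authors of \cite{CJMPW} choose a homogeneous basis of $\bigoplus_{g\in G}\cQ_{W_g}\cdot\omega_g$, with each vector lying in a single sector, which $G$ permutes up to scalars. DSC implies the following: a basis vector that is multiplied by a scalar other than $1$ by some element of $G$ is also multiplied by a scalar other than $1$ by some element of $H$. It implies the same for the mirror model. Their main theorem assumes in addition that a certain bijection can be chosen equivariantly. That assumption can be dropped.

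\begin{corollary}\label{cor:dsc}
If $(W,G)$ satisfies DSC, there is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$.
\end{corollary}

\begin{proof}
Fix $\sigma\in S$ and a bidegree. Let $V$ be the part of $(\bigoplus_{\lambda\in H}\HH_{\lambda\sigma})^H$ of weight zero and this A-model bidegree. Let $V'$ be its analogue for $(W^T,H^T)$ with the B-model bidegree. By Theorem~\ref{thm:un}, we have $V\cong V'\otimes\varepsilon_\sigma$ as representations of $C_S(\sigma)$.

The nonzero $H$-averages of basis vectors $v$, one for each orbit, form a basis of $V$ which $C_S(\sigma)$ permutes up to scalars. Suppose that $\tau$ preserves the line spanned by the average of $v$. Then some $h\tau$ with $h\in H$ multiplies $v$ by a scalar. This scalar is $1$, since otherwise DSC would force the average to vanish. So $\tau$ fixes the average. Hence every $\tau$ has nonnegative trace on $V$, and likewise on $V'$. If $\varepsilon_\sigma(\tau)=-1$, both traces must therefore be zero. Thus $V$ and $V'$ have the same character, and their invariants have the same dimension.
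\end{proof}

\section{Examples}\label{sec:examples}

\subsection{States of weight one}

Let $W=x^3$ and $G=\Gamma$, so that $G^\vee$ is trivial. In weight one, $F_1$ is an extension of two sums of Koszul complexes. The connecting map acts on $\cQ_W\xi_0\otimes\operatorname{Span}\{p_1,\eta_1\}$ by $\eta_1\mapsto6x_0x_1$ and $p_1\mapsto-6x_0\xi_1$, up to sign. This leaves four classes, none of them $\Gamma$-invariant. They span the B-model of the mirror in weight one.

For the twisted sectors, let each letter denote the lowest creation mode of its field. In the sector $\ee{1/3}$, weight one is spanned by $x^3$, $x^2\xi$, $xp$, $\xi\eta$, $x\eta$ and $\xi p$. The image of $Q$ is spanned by the first two. In the sector $\ee{2/3}$, it is spanned by $p^3$, $p^2\eta$, $xp$, $\xi\eta$, $x\eta$ and $\xi p$. The kernel of $Q$ is spanned by the last four, and the image by $\xi p$ and a combination of $xp$ and $\xi\eta$. The surviving classes match as follows.
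\begin{center}
\begin{tabular}{c|c|c}
\textbf{A-model class}&\textbf{B-model class}&\textbf{Bidegree}\\\hline
$\xi_{1/3}\,p_{2/3}$&$x_0\xi_0\eta_1+\cdots$&$(0,1)$\\
$x_{1/3}\,p_{2/3}+\cdots$&$x_0\xi_0p_1+\cdots$&$(0,0)$\\
$x_{2/3}\,\eta_{1/3}$&$\xi_0\xi_1$&$(\frac13,-\frac23)$\\
$x_{2/3}\,p_{1/3}$&$\xi_0x_1$&$(\frac13,\frac13)$
\end{tabular}
\end{center}

\subsection{DSC fails, but the mirror map exists}

The following pair is considered in \cite[Section 7.2]{CJMPW}. Let $W=\sum_{i=1}^6x_i^3$, $H=\langle j_W\rangle$ and $S=\langle(123),(456)\rangle$. Put $\sigma=(123)(456)$ and $\tau=(123)$. For $k=0,1,2$, the fixed locus of $j_W^k\sigma$ has coordinates $z_1,z_2$, one for each cycle. The $H$-invariant classes of weight zero are $z_1\,dz_1\wedge dz_2$ and $z_2\,dz_1\wedge dz_2$. For $k\ne0$, the element $\tau$ multiplies $z_1$ by a primitive cube root of unity and fixes $z_2$. So it rescales both classes, and DSC fails.

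Nevertheless $S$ has odd order, so the mirror isomorphism exists in every weight. Thus the conditions of \cite{CJMPW} are not necessary.

This example also shows why a Fourier transform appears. The six $H^T$-invariant classes on the mirror side are orbit sums of narrow sectors $\ee v\sigma$ with $v\in\frac13\ZZ^6$, $\sum_iv_i\in\ZZ$ and $v_1+v_2+v_3\notin\ZZ$. The number $\sum_iiv_i$ modulo $\ZZ$ is constant on each orbit, and $\tau$ changes it by $v_1+v_2+v_3$. So $\tau$ is diagonal in the natural basis on one side, and it permutes the natural basis freely on the other. No equivariant isomorphism can match the two bases.

\subsection{PC fails, but CPC holds}

Let $W=\sum_{i=1}^8x_i^a$, and let $S=(\ZZ/2)^3$ act on the variables by its regular representation. A subgroup generated by two elements has $8$, $4$ or $2$ orbits, so CPC holds. The whole group has one orbit, so PC fails. By Theorem~\ref{thm:sharp}, the mirror isomorphism exists in every weight for every $H$ normalized by $S$.

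By contrast, the Klein four-group acting regularly on four variables consists of even permutations but violates CPC. For this group and $H=\Gamma$, the sign in Theorem~\ref{thm:main} cannot be omitted.

\end{document}
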